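\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
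\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CFI}{CFI}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\spasm}{spasm}
\DeclareMathOperator{\atp}{atp}

\title{Homomorphism-Distinguishing Closedness\\for Tree Decompositions of Every Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 A graph class $\CF$ is \emph{homomorphism-distinguishing closed} if homomorphism counts from the graphs in $\CF$ do not determine the count from any graph outside $\CF$.
 Roberson conjectured that closure under minors and disjoint unions is enough for this.
 The conjecture was confirmed for tree-width and then, one at a time, for several related parameters, before it was refuted in 2026.
 This has left the question of which general conditions do guarantee closedness.

 We prove that every class defined by the numerical data of tree decompositions is closed.
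 One may prescribe any family of decomposition trees, any bounds on the adhesion and on the number of new vertices at each individual node, and leaves taken from classes such as the planar graphs.
 The reason is that oddomorphisms preserve tree decompositions node by node.
 We also show that they do not preserve the underlying chordal graph.

 As an application, we compare all variants of the Weisfeiler-Leman algorithm that are obtained by prescribing a tree of refinement steps and a dimension for each step, and we determine the subgraph counts that each variant detects.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By a theorem of Lov\'asz \cite{Lovasz67} from 1967, a graph $G$ is determined up to isomorphism by the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$.
Counting only from a class $\CF$ gives a relaxation of isomorphism: we write $G \equiv_\CF H$ if $\hom(F,G) = \hom(F,H)$ for every $F \in \CF$.
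Many relaxations from logic, optimization and quantum information have this form.
They include the relations given by graphs of bounded tree-width \cite{Dvorak10,DellGR18}, by graphs of bounded tree-depth \cite{Grohe20} and by planar graphs \cite{MancinskaR20}.

To compare such relations, Roberson \cite{Roberson22} introduced the \emph{closure} $\cl(\CF)$.
It consists of the graphs $K$ for which $G \equiv_\CF H$ always implies $\hom(K,G) = \hom(K,H)$.
The class $\CF$ is \emph{homomorphism-distinguishing closed} if $\cl(\CF) = \CF$.
In that case $\equiv_\CF$ refines $\equiv_{\CF'}$ exactly when $\CF' \subseteq \CF$, so a question about distinguishing power becomes a question about graphs.

\begin{conjecture}[Roberson \cite{Roberson22}]
 \label{conj:roberson}
 Every minor-closed and union-closed graph class is homomorphism-distinguishing closed.
\end{conjecture}

Neuen \cite{Neuen24} proved this for the graphs of tree-width at most $k$.
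Separate arguments were then given for path-width \cite{SeppeltThesis}, for tree-depth \cite{FluckSS24} and for simultaneously bounded width and depth \cite{AdlerF24}.
Neuen and Seppelt \cite{NeuenS26} added, among other results, vertex cover number, feedback vertex set number, and deletion and elimination distance to suitable classes.
In 2026, Kristj\'ansson \cite{Kristjansson26b} showed that Conjecture \ref{conj:roberson} is false.
Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young \cite{KMNRSY26} proved its weak form, which says that no proper minor-closed class determines all graphs, and they ask for natural graph-theoretic conditions that ensure closedness.

We give such a condition: it is enough that the class is defined by the numbers occurring in a tree decomposition.
A \emph{shape} consists of a finite rooted tree $T$ and two functions $s,a\colon V(T) \to \NN_0$.
A graph $G$ \emph{has this shape} if it has a tree decomposition $(T,\beta)$ such that
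\[|\beta(t) \setminus \beta(t^\uparrow)| \leq s(t) \qquad\text{and}\qquad |\beta(t) \cap \beta(t^\uparrow)| \leq a(t) \qquad\text{for all } t \in V(T).\]
Here $t^\uparrow$ is the parent of $t$, and $\beta(t^\uparrow) \coloneqq \emptyset$ if $t$ is the root.
In addition, a shape may require at each leaf $t$ that $\beta(t) \setminus \beta(t^\uparrow)$ induces a graph from a given \emph{admissible} class $\CH_t$.
Admissibility is defined in Section \ref{sec:oddo}.
Examples are the forests, the planar graphs, the $K_5$-minor-free graphs and the graphs of maximum degree at most $d$.
For a set $\CS$ of shapes, let $\CT_\CS$ be the class of graphs in which every connected component has some shape from $\CS$.

\begin{theorem}
 \label{thm:main}
 For every set $\CS$ of shapes, the class $\CT_\CS$ is homomorphism-distinguishing closed.
\end{theorem}

Nothing is assumed about $\CS$.
It need not be decidable, its trees may branch as much or as little as desired, the bounds may differ from branch to branch, and $\CT_\CS$ may have unbounded tree-width.
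The parameters listed above are special cases.
Tree-width at most $k$ means $s+a \leq k+1$, path-width also requires $T$ to be a path, and tree-depth bounds the sum of $s$ along root-to-leaf paths.
Deletion and elimination distance to a class $\CH$ use leaves from $\CH$.
The following cases appear to be new:
\begin{itemize}
 \item bounded $\CH$-tree-width \cite{EibenGHK21}, for every admissible class $\CH$;
 \item bounded width over decomposition trees from an arbitrary class of trees;
 \item bounds on the number of bags, or on a total cost such as $\sum_t 2^{|\beta(t)|}$;
 \item any combination of such requirements, imposed on one and the same decomposition.
\end{itemize}
The last point does not follow from the closedness of the individual classes, since the requirements could be met by different decompositions.

Theorem \ref{thm:main} rests on a structural fact about oddomorphisms, the maps that govern homomorphism counts into Cai-F\"urer-Immerman graphs \cite{CaiFI92,Roberson22}.
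The target of an oddomorphism need not be a minor of its source \cite{Kristjansson26a}.
Nevertheless, it inherits every tree decomposition of the source in the following sense.

\begin{theorem}
 \label{thm:oddo-shape}
 If there is a weak oddomorphism from $F$ to $K$, then $K$ has every shape that $F$ has.
\end{theorem}

This also limits how badly Conjecture \ref{conj:roberson} can fail, for all classes at once.

\begin{corollary}
 \label{cor:closure}
 Let $\CF$ be any graph class, and choose for each $F \in \CF$ a shape that $F$ has.
 Then every connected graph in $\cl(\CF)$ has one of the chosen shapes.
\end{corollary}

For the proof, we turn a decomposition of $F$ into a strategy for searching $K$ in which cleared vertices may be lost again.
We then convert this strategy into a decomposition of $K$ over the same tree.
Uncrossing by submodularity is the classical tool for such conversions \cite{BienstockS91,SeymourT93,DiestelO21}, and Adler and Fluck \cite{AdlerF24} showed how to preserve a global width bound together with a global depth bound.
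Our task is to preserve two bounds at every node without changing the tree.
The additional idea is to let a subtree pass some vertices on to its ancestors, as a debt, provided that it pays for them with a smaller boundary.

\medskip

As an application, we consider a family of variants of the Weisfeiler-Leman algorithm.
A \emph{schedule} is a rooted tree of refinement steps, each with its own dimension.
A nonempty set $\CP$ of schedules defines an equivalence relation $\simeq_\CP$ on graphs and a class $\CT_\CP$ of the above kind (see Section \ref{sec:wl}).
Let $\sub(F,G)$ be the number of subgraphs of $G$ isomorphic to $F$.

\begin{theorem}
 \label{thm:wl}
 Let $\CP$ and $\CQ$ be nonempty sets of schedules, and let $F$ be a graph.
 \begin{enumerate}
  \item The relation $\simeq_\CP$ refines $\simeq_\CQ$ if and only if $\CT_\CQ \subseteq \CT_\CP$.
  \item The function $\sub(F,\cdot)$ is invariant under $\simeq_\CP$ if and only if every homomorphic image of $F$ belongs to $\CT_\CP$.
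 \end{enumerate}
\end{theorem}

For the usual $k$-dimensional algorithm, the second part is the classification in \cite{ArvindFKV20,Neuen24}.

\medskip

We do not determine the closure of every minor-closed class.
In particular, we do not decide whether the $K_t$-minor-free graphs form a closed class, which is open for $t \geq 6$ \cite{KMNRSY26}.
Section \ref{sec:limits} describes two obstacles to going further.
In Theorem \ref{thm:oddo-shape}, the shape cannot be replaced by the chordal graph that the decomposition defines.
Moreover, for $t \geq 8$, no version of the Cai-F\"urer-Immerman construction over finite groups can show that the $K_t$-minor-free graphs are closed.

\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and simple.
For a set $X$ of vertices of a graph $G$, let $N_G[X]$ consist of $X$ and all neighbors of vertices in $X$, and let $N_G(X) \coloneqq N_G[X] \setminus X$.
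We drop the index when the graph is clear, and we write $\nu(X) \coloneqq |N(X)| = |N[X]| - |X|$.
Since $N[X \cup Y] = N[X] \cup N[Y]$ and $N[X \cap Y] \subseteq N[X] \cap N[Y]$, the function $\nu$ is submodular:
\begin{equation}
 \label{eq:submodular}
 \nu(X \cup Y) + \nu(X \cap Y) \leq \nu(X) + \nu(Y).
\end{equation}

For a node $t$ of a rooted tree $T$, we denote by $T_t$ the subtree formed by $t$ and its descendants.
Two nodes are \emph{comparable} if they lie on a common root-to-leaf path.
It is convenient to record a tree decomposition by the topmost bag of each vertex.

\begin{definition}
 A \emph{layout} of $G$ on $T$ is a map $\mu\colon V(G) \to V(T)$ that sends adjacent vertices to comparable nodes.
 We write $G_t \coloneqq \mu^{-1}(V(T_t))$.
\end{definition}

Given a tree decomposition $(T,\beta)$, map each vertex to the topmost node whose bag contains it.
This is a layout with $\mu^{-1}(t) = \beta(t) \setminus \beta(t^\uparrow)$ and $N(G_t) \subseteq \beta(t) \cap \beta(t^\uparrow)$.
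Conversely, a layout gives the tree decomposition $\beta(t) \coloneqq \mu^{-1}(t) \cup N(G_t)$, for which both relations hold with equality.
So $G$ has the shape $(T,s,a)$ with leaf classes $\CH_t$ if and only if it has a layout on $T$ with
\begin{equation}
 \label{eq:shape}
 |\mu^{-1}(t)| \leq s(t) \text{ and } \nu(G_t) \leq a(t) \text{ for all nodes } t, \qquad G[G_t] \in \CH_t \text{ for all leaves } t.
\end{equation}
At a leaf without a further requirement, $\CH_t$ is the class of all graphs.

Admissible classes are closed under subgraphs, so restricting a layout shows that shapes pass to subgraphs.
If the leaf classes are minor-closed, shapes also pass to minors: when contracting an edge $uv$, place the new vertex at the higher of $\mu(u)$ and $\mu(v)$.
In this case Theorem \ref{thm:main} is an instance of Conjecture \ref{conj:roberson}.

\section{Homomorphism Indistinguishability and Oddomorphisms}
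\label{sec:oddo}

We recall the necessary tools from \cite{Roberson22}.

\begin{definition}[Roberson \cite{Roberson22}]
 A homomorphism $\varphi$ from $F$ to $K$ is an \emph{oddomorphism} if there is a function $p\colon V(F) \to \FF_2$ such that
 \begin{enumerate}[label=(\Roman*)]
  \item\label{item:odd-1} for all $x \in V(F)$ and all neighbors $w$ of $\varphi(x)$, the number of neighbors of $x$ in $\varphi^{-1}(w)$ has parity $p(x)$, and
  \item\label{item:odd-2} $\sum_{x \in \varphi^{-1}(v)} p(x) = 1$ for all $v \in V(K)$.
 \end{enumerate}
 It is a \emph{weak oddomorphism} if it restricts to an oddomorphism from a subgraph of $F$ to $K$.
\end{definition}

In \cite{Roberson22}, the function $p$ is fixed to be $1$ above isolated vertices of $K$.
This makes no difference for weak oddomorphisms.

A nonempty class $\CH$ is \emph{admissible} if it is closed under subgraphs and contains $K$ whenever some member of $\CH$ has a weak oddomorphism to $K$.
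Forests, planar graphs and graphs of maximum degree at most $d$ form admissible classes \cite{Roberson22}, and so do the $K_5$-minor-free graphs \cite{NeuenS26}.

For a connected graph $K$, let $\CFI(K)$ and $\CFI^{\textsf{x}}(K)$ be the even and the odd Cai-F\"urer-Immerman graph over $K$, in the version used in \cite{Roberson22,Neuen24}.
We only need the following two facts.

\begin{theorem}[{\cite[Theorem 3.13]{Roberson22}}]
 \label{thm:cfi}
 Let $K$ be connected.
 A graph $F$ has different numbers of homomorphisms to $\CFI(K)$ and to $\CFI^{\textsf{x}}(K)$ if and only if it has a weak oddomorphism to $K$.
\end{theorem}

\begin{lemma}[{\cite[Theorem 6.2]{Roberson22}}]
 \label{la:criterion}
 Suppose that $\CF$ is closed under disjoint unions and under taking connected components, and that $K \in \CF$ whenever some $F \in \CF$ has a weak oddomorphism to $K$.
 Then $\CF$ is homomorphism-distinguishing closed.
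\end{lemma}

An oddomorphism transfers separations from its source to its target.
Parity arguments of this kind appear in \cite{Roberson22,NeuenS26}; we prove the version we use.
Fix an oddomorphism $\varphi$ from $F$ to $K$ and its function $p$.
For $U \subseteq V(F)$ and $v \in V(K)$ define
\[p_U(v) \coloneqq \sum_{x \in U \cap \varphi^{-1}(v)} p(x), \qquad D(U) \coloneqq \{v \in V(K) \setminus \varphi(N_F(U)) \mid p_U(v) = 1\}.\]

\begin{lemma}
 \label{la:odd-side}
 For every $U \subseteq V(F)$ we have $N_K(D(U)) \subseteq \varphi(N_F(U))$.
 Moreover, $\varphi$ restricts to an oddomorphism from a subgraph of $F[U]$ to $K[D(U)]$.
\end{lemma}

\begin{proof}
 Let $vw \in E(K)$ with $v,w \notin \varphi(N_F(U))$.
 An edge between $\varphi^{-1}(v)$ and $\varphi^{-1}(w)$ has either both ends or no end in $U$.
 By \ref{item:odd-1}, the number of such edges inside $U$ has parity $p_U(v)$, and also parity $p_U(w)$.
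 Hence $v \in D(U)$ if and only if $w \in D(U)$, which is the first claim.
 The same observation shows that \ref{item:odd-1} holds for the restriction of $\varphi$ and $p$ to $F[U \cap \varphi^{-1}(D(U))]$, with target $K[D(U)]$.
 Condition \ref{item:odd-2} holds by the definition of $D(U)$.
\end{proof}

\section{Graphs of Prescribed Shape}
\label{sec:shape}

This section proves Theorems \ref{thm:main} and \ref{thm:oddo-shape}.
We begin with a statement about graph searching that does not involve homomorphisms.

\subsection{Games}

\begin{definition}
 A \emph{strategy} on a graph $K$ consists of a finite rooted tree $T$ and sets $D_t,W_t \subseteq V(K)$ for $t \in V(T)$ such that
 \begin{enumerate}[label=(S\arabic*)]
  \item\label{item:S1} $D_r = V(K)$ for the root $r$, and
  \item\label{item:S2} for each node $t$, every connected component of $K[D_t \setminus W_t]$ is contained in $D_c$ for some child $c$ of $t$.
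 \end{enumerate}
\end{definition}

Think of $D_t$ as the territory of a robber, guarded by cops on $N(D_t)$.
Further cops land on $W_t$, the robber picks a component, and the play moves to a suitable child.
At a leaf $t$ the robber is caught, since \ref{item:S2} gives $D_t \subseteq W_t$.
The territory of a child need not be contained in that of its parent, and the territories of different children may overlap.
The next theorem says that this freedom does not help at any node.

\begin{theorem}
 \label{thm:straighten}
 For every strategy $(T,(D_t),(W_t))$ on $K$ there is a layout $\mu$ of $K$ on $T$ such that $|\mu^{-1}(t)| \leq |W_t|$ and $\nu(K_t) \leq \nu(D_t)$ for all nodes $t$, and $K_t \subseteq D_t$ for all leaves $t$.
\end{theorem}

For the rest of this subsection we fix a strategy.
Neighborhoods and the function $\nu$ always refer to the whole graph $K$.

Call a set $Y \subseteq V(K)$ \emph{$t$-placeable} if there is a layout $\mu$ of $K[Y]$ on $T_t$ such that, for every node $u$ of $T_t$,
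\begin{enumerate}[label=(P\arabic*)]
 \item\label{item:P1} $|\mu^{-1}(u)| \leq |W_u|$,
 \item\label{item:P2} $\nu(\mu^{-1}(V(T_u))) \leq \nu(D_u)$, and
 \item\label{item:P3} $\mu^{-1}(u) \subseteq D_u$ if $u$ is a leaf.
\end{enumerate}
The empty set is $t$-placeable.
So we can define the \emph{debt} of a set $R \subseteq V(K)$ at $t$ as
\[\delta_t(R) \coloneqq \min\{|R \setminus Y| \mid Y \subseteq R \text{ is $t$-placeable}\}.\]

We use two operations, one that shrinks a set and one that enlarges it.
A subset $R' \subseteq R$ is \emph{tight in $R$} if $\nu(R') \leq \nu(R'')$ for all $R''$ with $R' \subseteq R'' \subseteq R$.

\begin{lemma}
 \label{la:tight}
 Let $R'$ be tight in $R$.
 If $Y \subseteq R$ is $t$-placeable, then so is $Y \cap R'$.
 In particular, $\delta_t(R') \leq \delta_t(R)$.
\end{lemma}

\begin{proof}
 Restrict the layout of $K[Y]$ to $Y \cap R'$.
 This preserves \ref{item:P1} and \ref{item:P3}.
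 For every $X \subseteq R$, inequality \eqref{eq:submodular} and tightness give
 \[\nu(X \cap R') \leq \nu(X) + \nu(R') - \nu(X \cup R') \leq \nu(X).\]
 So \ref{item:P2} is preserved as well.
 The last claim holds because $R' \setminus Y \subseteq R \setminus Y$.
\end{proof}

A \emph{configuration} is a tuple $(S,Y_1,\dots,Y_d)$ of pairwise disjoint, possibly empty subsets of $V(K)$ with $N(Y_i) \subseteq S$ for all $i$.
In particular, there are no edges between different sets $Y_i$.
The configuration \emph{covers} the vertices in $S \cup Y_1 \cup \dots \cup Y_d$.
For a set $R \supseteq Y_i$, \emph{pushing $Y_i$ to $R$} produces the tuple given by
\[Y_i' \coloneqq R, \qquad Y_j' \coloneqq Y_j \setminus N[R] \quad (j \neq i), \qquad S' \coloneqq (S \setminus R) \cup N(R).\]

\begin{lemma}
 \label{la:push}
 The tuple $(S',Y_1',\dots,Y_d')$ is a configuration, it covers every vertex that was covered before, and $|S'| \leq |S| - \nu(Y_i) + \nu(R)$.
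\end{lemma}

\begin{proof}
 Disjointness, the covering property and $N(Y_i') \subseteq S'$ are immediate.
 Let $x \in N(Y_j')$ with $j \neq i$.
 Then $x \notin R$, because $Y_j'$ avoids $N[R]$.
 If $x \in Y_j$, then $x \in N[R]$, and so $x \in N(R)$.
 Otherwise $x \in N(Y_j) \subseteq S$.
 In both cases $x \in S'$.

 For the size, note that $N(Y_i) \subseteq S$ and $N(Y_i) \subseteq R \cup N(R)$.
 The vertices added to $S$ lie in $N(R) \setminus N(Y_i)$, and all vertices of $N(Y_i) \cap R$ are removed.
 Therefore
 \[|S'| - |S| \leq \nu(R) - |N(Y_i) \cap N(R)| - |N(Y_i) \cap R| = \nu(R) - \nu(Y_i). \qedhere\]
\end{proof}

The following lemma is the core of the argument.
A subtree may be unable to place a given part of its territory.
However, it can enlarge that part in such a way that the boundary shrinks by at least the remaining debt.

\begin{lemma}
 \label{la:debt}
 For every node $t$ and every $X \subseteq D_t$ there is a set $R \supseteq X$ with
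 \[\nu(R) + \delta_t(R) \leq \nu(X).\]
\end{lemma}

\begin{proof}
 We use induction from the leaves upwards.
 We may replace $X$ by a set that minimizes $\nu$ among the sets between $X$ and $D_t$, since this only strengthens the claim.
 So we assume
 \begin{equation}
  \label{eq:wlog}
  \nu(X) \leq \nu(D_t).
 \end{equation}
 If $t$ is a leaf, then $X \subseteq D_t \subseteq W_t$.
 Thus $X$ is $t$-placeable and we take $R \coloneqq X$.

 Now let $t$ have children $c_1,\dots,c_d$.
 By \ref{item:S2}, each component of $K[X \setminus W_t]$ lies in some $D_{c_i}$.
 Assign each component to one such index, and let $Y_i$ be the union of the components assigned to $i$.
 Together with $S \coloneqq N(X) \cup (X \cap W_t)$, these sets form a configuration that covers $N[X]$ and satisfies $|S| \leq \nu(X) + |W_t|$.

 \emph{Step 1: each child incurs its debt.}
 For $i = 1,\dots,d$ in turn, we modify the current configuration as follows.
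 The set $Y_i$ has only lost vertices so far, so $Y_i \subseteq D_{c_i}$.
 By induction there is a set $R_i \supseteq Y_i$ with $\nu(R_i) + d_i \leq \nu(Y_i)$, where $d_i \coloneqq \delta_{c_i}(R_i)$.
 Push $Y_i$ to $R_i$.
 By Lemma \ref{la:push}, this decreases $|S|$ by at least $d_i$.
 Later pushes only remove vertices from $Y_i$.
 Hence we end with a configuration that covers $N[X]$ and satisfies
 \begin{equation}
  \label{eq:invariant}
  Y_i \subseteq R_i \text{ for all } i, \qquad |S| + \sum_{i=1}^d d_i \leq \nu(X) + |W_t|.
 \end{equation}

 \emph{Step 2: the children are made compatible.}
 Keep the sets $R_i$ and the numbers $d_i$ fixed.
 Among all configurations that cover $N[X]$ and satisfy \eqref{eq:invariant}, choose one with $|S|$ minimum.
 Then each $Y_i$ is tight in $R_i$.
 Otherwise we could push $Y_i$ to a subset of $R_i$ with smaller boundary, which preserves these conditions and decreases $|S|$.
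 By Lemma \ref{la:tight} there are $c_i$-placeable sets $Y_i^* \subseteq Y_i$ with $|Y_i \setminus Y_i^*| \leq d_i$.
 Let
 \[R^0 \coloneqq X \cup \bigcup_i Y_i \qquad\text{and}\qquad Z^0 \coloneqq R^0 \setminus \bigcup_i Y_i^*.\]
 The configuration covers $N[X]$, so $N(R^0)$ and $X \setminus \bigcup_i Y_i$ are disjoint subsets of $S$.
 With \eqref{eq:invariant} we obtain
 \begin{equation}
  \label{eq:account}
  \nu(R^0) + |Z^0| \leq |S| + \sum_i d_i \leq \nu(X) + |W_t|.
 \end{equation}

 \emph{Step 3: the node $t$ is filled.}
 Let $R$ minimize $\nu$ among the sets between $X$ and $R^0$.
 Then $R$ is tight in $R^0$, and $\nu(R)$ is at most both $\nu(X)$ and $\nu(R^0)$.
 By Lemma \ref{la:tight}, each set $R \cap Y_i^*$ is $c_i$-placeable.
 Let $Z \coloneqq R \cap Z^0$, choose $W \subseteq Z$ with $|W| = \min\{|Z|,|W_t|\}$, and let
 \[Y \coloneqq W \cup \bigcup_i (R \cap Y_i^*).\]
 We claim that
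 \begin{equation}
  \label{eq:final}
  \nu(R) + |R \setminus Y| \leq \nu(X).
 \end{equation}
 If $|Z| \leq |W_t|$, then $Y = R$ and the claim is clear.
 Otherwise $|R \setminus Y| = |Z| - |W_t|$, and the claim follows from \eqref{eq:account}.

 It remains to show that $Y$ is $t$-placeable.
 Map $W$ to $t$, and use the layout of $R \cap Y_i^*$ on $T_{c_i}$ for each $i$.
 This is a layout of $K[Y]$, because there are no edges between different sets $Y_i$.
 Conditions \ref{item:P1}--\ref{item:P3} hold below $t$, and $|W| \leq |W_t|$.
 Finally, $N(Y) \subseteq N(R) \cup (R \setminus Y)$.
 So \eqref{eq:final} and \eqref{eq:wlog} give $\nu(Y) \leq \nu(X) \leq \nu(D_t)$, which is \ref{item:P2} at $t$.
 Thus $\delta_t(R) \leq |R \setminus Y|$, and \eqref{eq:final} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straighten}]
 Apply Lemma \ref{la:debt} to the root $r$ and $X = V(K)$.
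 Then $R = V(K)$ and $\nu(X) = 0$, so $\delta_r(V(K)) = 0$.
 This says that $V(K)$ is $r$-placeable.
\end{proof}

\subsection{Indistinguishable Graphs}

We now obtain strategies from oddomorphisms.

\begin{proof}[Proof of Theorem \ref{thm:oddo-shape}]
 Suppose that $F$ has the shape $(T,s,a)$ with leaf classes $\CH_t$.
 Since shapes pass to subgraphs, we may assume that there is an oddomorphism $\varphi$ from $F$ to $K$.
 Let $\lambda$ be a layout of $F$ that satisfies \eqref{eq:shape}, and define
 \[W_t \coloneqq \varphi(\lambda^{-1}(t)) \qquad\text{and}\qquad D_t \coloneqq D(F_t).\]
 Then $|W_t| \leq s(t)$, and Lemma \ref{la:odd-side} gives $|N_K(D_t)| \leq |N_F(F_t)| \leq a(t)$.

 We check that these sets form a strategy.
 Condition \ref{item:S1} follows from \ref{item:odd-2}.
 For \ref{item:S2}, let $v \in D_t \setminus W_t$.
 No vertex of $\lambda^{-1}(t)$ is mapped to $v$, so $1 = p_{F_t}(v) = \sum_c p_{F_c}(v)$, where $c$ ranges over the children of $t$.
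 Choose a child $c$ with $p_{F_c}(v) = 1$.
 As $\lambda$ is a layout, $N_F(F_c) \subseteq N_F(F_t) \cup \lambda^{-1}(t)$.
 Therefore $\varphi(N_F(F_c))$ is disjoint from $D_t \setminus W_t$.
 This shows that $v \in D_c$.
 By Lemma \ref{la:odd-side}, it also shows that $N_K(D_c)$ is disjoint from $D_t \setminus W_t$.
 So the whole component of $v$ in $K[D_t \setminus W_t]$ lies in $D_c$.

 Theorem \ref{thm:straighten} now provides a layout of $K$ on $T$ that satisfies the numerical conditions in \eqref{eq:shape} and has $K_t \subseteq D_t$ at every leaf $t$.
 By Lemma \ref{la:odd-side}, a subgraph of $F[F_t] \in \CH_t$ has an oddomorphism to $K[D_t]$.
 Since $\CH_t$ is admissible, it contains $K[D_t]$ and hence $K[K_t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 By definition, $\CT_\CS$ is closed under disjoint unions and under taking components.
 Let $F \in \CT_\CS$ have a weak oddomorphism to $K$.
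 Passing to a subgraph, we may assume that it is an oddomorphism.
 Let $K'$ be a component of $K$ and let $v \in V(K')$.
 By \ref{item:odd-2}, some component of $F$ has a vertex set $U$ with $p_U(v) = 1$.
 Since $N_F(U) = \emptyset$, Lemma \ref{la:odd-side} shows that $D(U)$ contains $V(K')$ and that a subgraph of $F[U]$ has an oddomorphism to $K[D(U)]$.
 The graph $F[U]$ has a shape from $\CS$.
 By Theorem \ref{thm:oddo-shape}, so do $K[D(U)]$ and its subgraph $K'$.
 Hence $K \in \CT_\CS$, and Lemma \ref{la:criterion} applies.
\end{proof}

The witnesses are explicit.
If a connected graph $K$ has no shape from $\CS$, then by Theorem \ref{thm:cfi} the graphs $\CFI(K)$ and $\CFI^{\textsf{x}}(K)$ are indistinguishable over $\CT_\CS$ and are distinguished by $K$.

\begin{proof}[Proof of Corollary \ref{cor:closure}]
 Let $\CS$ be the set of chosen shapes.
 Then $\CF \subseteq \CT_\CS$, and so $\cl(\CF) \subseteq \cl(\CT_\CS) = \CT_\CS$.
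\end{proof}

\subsection{Limits of the Method}
\label{sec:limits}

A shape records how many vertices a bag shares with each of its children, but not which ones.
Keeping this information as well would mean that $K$ is a minor of the chordal graph obtained by turning the bags of $F$ into cliques.
This is false.
Our example is built on the doubling construction of Kriesell and Mohr \cite{KriesellM19}, applied to a triangle.

\begin{proposition}
 There is a chordal graph $C$ with an oddomorphism to a connected graph $K$ that is not a minor of $C$.
\end{proposition}

\begin{proof}
 For $i = 1,\dots,6$, take the join of $K_{i+3}$ with an independent set of size $20-2i$.
 These six \emph{gadgets} are chordal and $3$-connected.
 None is a minor of another, because the tree-width increases with $i$ while the number of vertices decreases.
 Name them $A_j$ and $A_j'$ for $j \in \ZZ_3$.
 Fix an edge $x_jy_j$ of $A_j$ and a vertex $z_j$ of $A_j'$.

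 The graph $K$ arises from a triangle $c_0c_1c_2$ by identifying $x_j$ and $z_j$ with $c_j$, and $y_j$ with $c_{j+1}$.
 Let $M$ be the graph with vertices $r_j,h_j$ and, for each $j \in \ZZ_3$, the three edges $r_jh_{j+1}$, $h_jh_{j+1}$, $h_jr_{j+1}$, which we call edges of \emph{type $j$}.
 It is chordal and has tree-width $2$.
 To obtain $C$, glue a copy of $A_j$ onto every edge of type $j$, with $x_j$ at the end that has index $j$ and $y_j$ at the other end.
 Also glue a copy of $A_j'$ onto $M$ by identifying $z_j$ with $r_j$.
 Then $C$ is chordal.

 Map $r_j$ and $h_j$ to $c_j$, and map the copies of the gadgets to their originals.
 The vertex $r_j$ lies in one copy of each of $A_{j-1},A_j,A_j'$.
 The vertex $h_j$ lies in two copies of each of $A_{j-1},A_j$ and in no copy of $A_j'$.
 Every gadget has an odd number of copies.
 So this map is an oddomorphism, with $p = 0$ exactly on $h_0,h_1,h_2$.

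 Suppose that $C$ contains a minor model of $K$, and let $B_j$ be the branch set of $c_j$.
 The graph $C$ is formed from $M$ and the copies of the gadgets by gluing along cliques of size at most two.
 Hence the model of a $3$-connected gadget restricts to a model in one of these pieces.
 That piece must be a copy of the same gadget, so each of its vertices lies in a different branch set of the gadget.
 Since $c_j$ has neighbors outside any one gadget containing it, $B_j$ contains a vertex at which the corresponding copy is attached to $M$.
 It follows that $r_j \in B_j$, and that some edge of type $j$ joins $B_j$ and $B_{j+1}$.
 Also, each set $B_j \cap V(M)$ is connected in $M$.

 If $h_j \in B_j$, then $B_j$ contains a second vertex $h_i$, because $r_j$ is not adjacent to $h_j$.
 An edge of type $j+1$ between $B_{j+1}$ and $B_{j+2}$ then requires two further vertices $h_i$.
 Indeed, either it is the edge $h_{j+1}h_{j+2}$, or it forces $h_{j+1} \in B_{j+1}$ or $h_{j+2} \in B_{j+2}$.
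 This is impossible, so $h_j \notin B_j$ for all $j$.
 The edge of type $j$ is therefore $h_jh_{j+1}$, with $h_j \in B_{j+1}$ and $h_{j+1} \in B_j$.
 Taking $j=0$ and $j=2$ gives $h_0 \in B_1 \cap B_2$, a contradiction.
\end{proof}

For the $K_t$-minor-free graphs, oddomorphisms are known to be insufficient \cite{Kristjansson26a,Certik26}.
Changing the group does not help.
Let $B$ be a graph.
Choose a finite group $\Gamma_v$ for each vertex $v$, and a subgroup $\Gamma_{uv} \leq \Gamma_u \times \Gamma_v$ with a left coset $C_{uv}$ for each edge $uv$.
Define graphs $G$ and $H$ on the pairs $(v,g)$ with $g \in \Gamma_v$.
For $uv \in E(B)$, join $(u,g)$ and $(v,g')$ in $G$ if $(g,g') \in \Gamma_{uv}$, and in $H$ if $(g,g') \in C_{uv}$.
We call $(G,H)$ a \emph{coset pair}.

\begin{proposition}
 For every $t \geq 8$ there is a $K_t$-minor-free graph $Z$ that distinguishes every coset pair distinguished by $K_t$.
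\end{proposition}

\begin{proof}
 \v{C}ert\'ik \cite{Certik26} gives a $K_8$-minor-free graph on vertices $o_1,\dots,o_8,e_1,\dots,e_7$ whose edges consist, for each pair $i<j$, of either the edge $o_io_j$ or the path $o_ie_je_io_j$.
 Let $Z$ arise from it by adding universal vertices $o_9,\dots,o_t$.
 Then $Z$ has no $K_t$ minor, and the indices define a homomorphism $\pi$ from $Z$ to $K_t$.

 For any graph $F$ and homomorphism $\psi$ from $F$ to $B$, the lifts of $\psi$ to $G$ form a group.
 The lifts to $H$ form a coset of this group or the empty set.
 So $F$ distinguishes $G$ and $H$ exactly when some $\psi$ has no lift to $H$.
 Let $\psi$ be such a map for $K_t$, and suppose that $\psi \circ \pi$ has a lift to $H$, given by group elements $g(x)$ for $x \in V(Z)$.
 A coset is closed under $(\alpha,\beta,\gamma) \mapsto \alpha\beta^{-1}\gamma$.
 Applying this to $(g(o_i),g(e_j))$, $(g(e_i),g(e_j))$ and $(g(e_i),g(o_j))$ shows that the images of $o_i$ and $o_j$ are adjacent in $H$ whenever $o_ie_je_io_j$ is a path.
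 Hence $i \mapsto g(o_i)$ is a lift of $\psi$, a contradiction.
\end{proof}

\section{Weisfeiler-Leman and Subgraph Counts}
\label{sec:wl}

We now prove Theorem \ref{thm:wl}.
Input graphs $G$ and $H$ are nonempty in this section.

\subsection{The Weisfeiler-Leman Algorithm with a Schedule}

A \emph{schedule} is a finite rooted tree $P$ with a function $k\colon V(P) \to \NN_0$ that is zero at the root.
The \emph{atomic type} $\atp(\bar v)$ of a tuple of vertices records which entries are equal and which are adjacent.
For an $m$-tuple $\bar v$ and a map $\pi\colon [\ell] \to [m]$, let $\bar v_\pi \coloneqq (v_{\pi(1)},\dots,v_{\pi(\ell)})$.
Starting at the leaves, we define for each $p \in V(P)$ a coloring of the $k(p)$-tuples of $G$ by
\[\chi_p^G(\bar v) \coloneqq \{\!\!\{\iota_p^G(\bar vw) \mid w \in V(G)\}\!\!\}, \qquad \iota_p^G(\bar vw) \coloneqq \Big(\atp(\bar vw), \big(\chi_q^G((\bar vw)_\pi)\big)_{q,\pi}\Big).\]
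Here $q$ ranges over the children of $p$, and $\pi$ ranges over all maps $[k(q)] \to [k(p)+1]$.
The color $\chi_p^G(\bar v)$ determines both $\atp(\bar v)$ and $|V(G)|$.
For a set $\CP$ of schedules, we write $G \simeq_\CP H$ if, for every $P \in \CP$, the root of $P$ gives the same color to the empty tuple in $G$ and in $H$.

A schedule $P$ defines the shapes $(T,s,a)$ with $s \equiv 1$ and $a = k \circ h$, where $h\colon V(T) \to V(P)$ maps the root to the root and children of $t$ to children of $h(t)$.
We write $\CT_\CP$ for the class given by all shapes defined by schedules in $\CP$.
For example, let $\CP$ consist of all paths in which the node at depth $i$ has dimension $\min\{i,k\}$.
Then $\CT_\CP$ is the class of graphs of tree-width at most $k$.
By the next theorem and \cite{Dvorak10,DellGR18}, the relation $\simeq_\CP$ is then that of the $k$-dimensional Weisfeiler-Leman algorithm.

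\begin{theorem}
 \label{thm:wl-hom}
 We have $G \simeq_\CP H$ if and only if $G \equiv_{\CT_\CP} H$.
\end{theorem}

\begin{proof}
 We follow the interpolation method of Dvo\v{r}\'ak \cite{Dvorak10}.
 Homomorphism counts are multiplicative over components, so it suffices to treat one schedule $P$.

 A \emph{$p$-pattern} is a graph $F$ with a tuple $\bar a \in V(F)^{k(p)}$ of labeled vertices, repetitions allowed, whose unlabeled vertices have a layout of the following kind.
 The layout is on a rooted forest, with a map $h$ that sends all roots to $p$ and children to children.
 Each node $t$ holds at most one vertex and satisfies $|N_F(F_t)| \leq k(h(t))$.
 A $p$-pattern defines a function on $V(G)^{k(p)} \sqcup V(H)^{k(p)}$, which counts the homomorphisms sending $\bar a$ to the given tuple.
 Let $\CA_p$ be the real span of these functions.
 It contains the constant functions.
 It is also closed under products: glue two patterns along their labeled vertices and take the disjoint union of the forests.
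 If this creates a loop, the product is zero.

 We show by induction from the leaves that $\CA_p$ consists exactly of the functions that depend only on $\chi_p$.
 At the root, this is the theorem.

 First, the function of a $p$-pattern depends only on $\chi_p$.
 It is a product of a condition on $\atp(\bar v)$ and one factor for each tree of the forest, so we may assume that there is a single tree.
 We may also assume that its root holds a vertex $x$, since adding an isolated vertex multiplies the count by the order of the input graph.
 For each child $c$ of the root, $N_F(F_c)$ consists of at most $k(h(c))$ entries of $\bar ax$.
 Choose $\pi$ such that $(\bar ax)_\pi$ has length $k(h(c))$ and lists all of them.
 The subgraph induced by $F_c$ and this tuple is an $h(c)$-pattern.
 By induction, the number of homomorphisms sending $\bar ax$ to $\bar vw$ depends only on $\iota_p(\bar vw)$.
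 Summing over $w$ proves the claim.

 Conversely, let $\CB$ be the span of the functions of patterns with $k(p)+1$ labels whose roots are mapped to children of $p$.
 This space is again closed under products.
 It contains the constants and the indicator functions of equality and adjacency between two entries.
 By induction, it also contains the indicator function of $\chi_q(\bar u_\pi) = \gamma$ for every child $q$, map $\pi$ and color $\gamma$.
 Hence it contains the indicator function of each value of $\iota_p$.
 Summing over the last entry maps $\CB$ into $\CA_p$.
 To see this, drop the last label, add a common root mapped to $p$, and place the vertex there if it has no other label.
 So the multiplicity of each value of $\iota_p$ in $\chi_p$ is a function in $\CA_p$.
 The algebra $\CA_p$ thus separates the colors, and by polynomial interpolation it contains every function of $\chi_p$.
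\end{proof}

\subsection{Subgraph Counts}

A \emph{homomorphic image} of $F$ is a graph to which $F$ has a homomorphism that is surjective on vertices and on edges.
Let $\spasm(F)$ contain one homomorphic image of $F$ from each isomorphism class.
As in \cite{Neuen24}, we combine closedness with two known results.

\begin{lemma}[\cite{CurticapeanDM17}]
 \label{la:spasm}
 For every graph $F$ there are nonzero rational numbers $\alpha_L$ such that $\sub(F,G) = \sum_{L \in \spasm(F)} \alpha_L \hom(L,G)$ for all graphs $G$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 4]{Seppelt23}}]
 \label{la:linear}
 Let $\CL$ be a finite set of pairwise non-isomorphic graphs, and let $\alpha_L \in \RR \setminus \{0\}$ for $L \in \CL$.
 If $\CF$ is homomorphism-distinguishing closed and $\sum_{L \in \CL} \alpha_L \hom(L,\cdot)$ is invariant under $\equiv_\CF$, then $\CL \subseteq \CF$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:wl}]
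 By Theorem \ref{thm:wl-hom}, the relation $\simeq_\CP$ refines $\simeq_\CQ$ exactly when $\CT_\CQ \subseteq \cl(\CT_\CP)$.
 By Theorem \ref{thm:main}, $\cl(\CT_\CP) = \CT_\CP$.
 This proves the first part.

 If $\spasm(F) \subseteq \CT_\CP$, then $\sub(F,\cdot)$ is invariant under $\simeq_\CP$ by Lemma \ref{la:spasm} and Theorem \ref{thm:wl-hom}.
 For the converse, apply Lemma \ref{la:linear} to the closed class $\CT_\CP$ and the expansion from Lemma \ref{la:spasm}.
\end{proof}

\end{document}
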